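# Algebras generated by two primitive axes of arbitrary Monster types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi, Mainardis, McInroy and Turner classified the algebras generated by two primitive axes of the same Monster type. We remove the hypothesis that the types agree, in characteristic 0 and in all sufficiently large characteristics. Four further families occur, all of dimension at most 5. The dimension bound and the 6-transposition property survive, but the existence of a Frobenius form does not.

## 1. Results

Algebras are commutative, not necessarily associative, over a field $F$. We write $\langle\ \rangle$ for linear span and $L_h$ for multiplication by $h$.

Let $0,1,\alpha,\beta$ be distinct. An idempotent $a\in V$ is a *primitive axis of Monster type* $(\alpha,\beta)$ if:

- $L_a$ has eigenspace decomposition $V=Fa\oplus V_0\oplus V_\alpha\oplus V_\beta$;
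- $V_0V_0\subseteq V_0$, $V_0V_\alpha\subseteq V_\alpha$ and $V_\alpha V_\alpha\subseteq Fa+V_0$;
- the map $\tau_a$ negating $V_\beta$ and fixing the other summands is an automorphism.

The axis has *Jordan type* $\alpha$ if $V_\beta=0$.

### Previous results

The symmetric 2-generated algebras, in which an automorphism exchanges the generators, were classified by Yabe [Y], Franchi–Mainardis [FM] and Franchi–Mainardis–McInroy [FMM]. Their quotients are determined in [FMM, MM]. The strongest result known to me is the following (see also the survey [GS]).

**Theorem [FMMT].** *If $\operatorname{char}F\ne2$, an algebra generated by two primitive axes of the same Monster type is symmetric, or is one of $4\mathrm Q(2\beta,\beta)$, $4\mathrm Q(-1,-\frac12)^\times$, $3\mathrm C'(\alpha,1-\alpha)$, $3\mathrm Q'(\frac13,\frac23)$, $4\mathrm B(-1,\frac12;\nu)^\times$.*

Generators of different types were classified when both have Jordan type, by Rowen and Segev [RS], extending [HRS].

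### Four families

**(C) Complements.** Here $V=A+F1$ is unital and $V_0(a)=F(1-a)$. The subalgebra $A$ has standard generators $a$ and $1-b$, and is of Jordan type $\beta$ or a quotient of $3\mathrm A(\alpha,\beta)$ or $\mathrm{IY}_3(\alpha,\frac12;\nu)$. The axis $b$ has type $(1-\alpha,1-\beta)$.

Each of the other families is built from an algebra $C$, elements $e,p\in C$ and linear forms $\phi,\phi'$ on $C$. Put $V=C\oplus Fx\oplus Fy$, $a=e+x$, $b=p+y$, and
$$hx=\phi(h)x,\quad hy=\phi'(h)y\quad(h\in C),\qquad x^2=e-e^2,\quad y^2=p-p^2,\quad xy=0.$$
The types are $(\alpha,\beta)$ and $(\alpha',\beta')$, where $\beta=\phi'(e)$, $\beta'=\phi(p)$, and $\alpha,\alpha'$ are given below.

Call $(r_1,r_2,\theta)$ *admissible*, with parameter $\alpha=r_1+r_2-\frac12$, if it has one of the forms
$$\left(\tfrac\alpha2,\tfrac{1+\alpha}2,\alpha\right),\qquad\left(\tfrac{1+\alpha}2,\tfrac\alpha2,1-\alpha\right),\qquad\left(r,1-r,\tfrac12\right).$$
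In (D) and (E), one admissible triple defines $e,\phi,\alpha$, and a second defines $p,\phi',\alpha'$ symmetrically.

**(D)** $C=Fc_1\oplus Fc_2$ with orthogonal idempotents $c_i$. Put $e=r_1c_1+r_2c_2$, $\phi(c_1)=\theta$ and $\phi(c_2)=1-\theta$.

**(E)** $C=Fc\oplus Fn\oplus Fn'$ is a direct sum of ideals, with $c^2=c$, $n^2=r_2n$, $n'^2=r_2'n'$. Put $e=r_1c+n$, $\phi(c)=\theta$, $\phi(n)=(1-\theta)r_2$ and $\phi(n')=0$. For the triple $(\frac12,0,1)$, omit $n$ (respectively $n'$). That generator then has Jordan type, and its $\alpha$ is arbitrary.

**(F)** $\alpha+\alpha'=\frac12$, and $C$ is the algebra $3\mathrm C'$ generated by Jordan axes $f,f'$ of types $2\alpha\ne2\alpha'$ (Lemma 3(ii)). Put $e=f/2$ and $p=f'/2$. The forms $\phi,\phi'$ give the coefficients of $f,f'$ in their respective eigenspace decompositions. Thus $\beta=\frac{1+2\alpha}4$ and $\beta'=\frac{1-\alpha}2$.

### The main theorem

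Let $V$ be generated by primitive axes $a,b$ of types $(\alpha,\beta)$, $(\alpha',\beta')$. If $V_\beta(a)=0$, we may exchange $\alpha$ and $\beta$. If both eigenspaces vanish, $V$ is $F$ or $F^2$. If $V_\alpha(a)=0$, then $\alpha$ is arbitrary. So, apart from $F$ and $F^2$, we may normalise as follows:

**(N)** $V_\beta(a)\neq0\ne V_{\beta'}(b)$. If $\beta=\beta'$ and one of $V_\alpha(a)$, $V_{\alpha'}(b)$ is zero, then $\alpha=\alpha'$.

**Theorem 1.** *There is a constant $p_0$ such that the following holds when $\operatorname{char}F=0$ or $\operatorname{char}F>p_0$. Let $V$ be generated by primitive axes $a,b$ of arbitrary Monster types, normalised by (N). Then either*

1. *the types are equal, and $V$ is in the list of [FMMT]; or*
2. *$(V,a,b)$ lies in (C), (D) or (F), or is a quotient of a member of (E). Moreover, $\tau_a\tau_b$ has order 2 or 3 unless $\beta=\beta'=\frac12$.*

*Conversely, in (C)–(F) the elements $a,b$ are primitive axes of the stated types whenever $0,1,\alpha,\beta$ are distinct and $0,1,\alpha',\beta'$ are distinct.*

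**Corollary 2.** *In these characteristics, let $a,b$ be primitive axes of arbitrary Monster types in any algebra.*

1. *They generate a subalgebra of dimension at most 8, or a quotient of the Highwater algebra.*
2. *Unless $\beta=\beta'=\frac12$, the product $\tau_a\tau_b$ has order at most 6 on the whole algebra.*
3. *The subalgebra they generate need not have a nonzero Frobenius form.*

The equal-type case is quoted, not reproved. The constant $p_0$ is ineffective, and I do not settle unequal types in small characteristic.

Passing from $b$ to $1-b$ is a known device, and $\langle c_1,c_2,x\rangle$ is modelled on the split spin factors of [MS]. Section 3 adapts computations of Sakuma, Rehren [R] and [FMS] to two types. The use of even and odd subalgebras comes from [FMMT].

Until Section 8, $F$ is algebraically closed of characteristic 0.

## 2. Jordan axes

Let $a$ be a primitive Jordan axis of type $\alpha$. Write $\Lambda(h)a$ and $\pi h$ for the $1$- and $\alpha$-components of $h$. The fusion law gives
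$$\alpha\pi h=ah-\Lambda(h)a,\qquad \pi(h^2)=2h\,\pi h-2(\pi h)^2,\qquad L_{\pi h}=\pi L_h+L_h\pi-2\pi L_h\pi.\tag1$$
If $\pi h=0$, then $L_h$ commutes with $L_a$ and $\pi$. The map $\sigma_a=1-2\pi$ is an automorphism. Throughout, a prime denotes the corresponding object for the other axis.

**Lemma 3** (first part: cf. [HRS, RS]). *Let $a\ne b$ be primitive Jordan axes of types $\alpha,\alpha'$ in an algebra $U$, with $ab\neq0$. Let $B$ be the subalgebra they generate, $l=\Lambda(b)$, and $z=ab-\alpha b-\alpha'a$. Then $\pi b\ne0$, $B=\langle a,b,z\rangle$, and $z$ acts on $B$ as $\zeta=(1-\alpha)l-\alpha'$. One of the following holds:*

(i) *$\alpha=\alpha'$, $l=l'$, and either $\alpha=\frac12$ or $l=\frac\alpha2$;*

(ii) *$\alpha'=1-\alpha\ne\alpha$, $l=1-\frac\alpha2$, $l'=1-\frac{\alpha'}2$, $\zeta=-\frac{\alpha\alpha'}2$, and $\dim B=3$.*

*On the vector space $U/B$,*
$$\alpha l\pi-2\alpha\alpha'\pi\pi'\pi=\alpha'l'\pi'-2\alpha\alpha'\pi'\pi\pi'.\tag2$$
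*In case (ii), $l\pi=l'\pi'=0$ on $U/B$, and $\zeta$ is not an eigenvalue of $L_z$ there.*

*Proof.* If $\pi b=0$, then the idempotent $a$ is an eigenvector of $L_b$, which forces $a=b$ or $ab=0$.

Write $b=la+b_0+\pi b$. Then $z=\zeta a-\alpha b_0$, so $za=\zeta a$, and likewise $zb=\zeta'b$. From $b^2=b$ we get $b_0\,\pi b=(\frac12-\alpha l)\pi b$. The $\alpha$- and $1$-components of $zb=\zeta'b$ give
$$\zeta'=\alpha(l-\alpha'-\tfrac12),\qquad(\zeta-\zeta')l=0.$$
If $\zeta\neq\zeta'$, these and their primed forms give $l=l'=0$ and $\alpha=\alpha'=\frac12$, whence $\zeta=\zeta'$. So $\zeta=\zeta'$, and the $0$-component gives $z^2=\zeta z$.

The equality $\zeta=\zeta'$ reads $(1-2\alpha)l=\alpha'-\alpha\alpha'-\frac\alpha2$. The symmetry of $\zeta+\zeta'$ gives $l'-l=\frac{\alpha-\alpha'}2$. Therefore $0=\zeta-\zeta'=(\alpha-\alpha')(\frac{1+\alpha'}2-l)$, and (i) or (ii) follows. In (ii), $B$ has identity $z/\zeta$ and basis $a,1-a,\pi b$.

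By (1), $L_{ab}=\alpha l\pi+\alpha\alpha'(\pi\pi'+\pi'\pi-2\pi\pi'\pi)$ on $U/B$. Symmetry gives (2). In case (ii), $\alpha l\ne\alpha'l'$. Multiplying (2) by $\pi$ on one side and $\pi'$ on the other gives $\pi\pi'=\pi'\pi=0$. Hence $l\pi=l'\pi'=0$ and $L_z=2\zeta(\pi+\pi')$. ∎

**The families exist.** For (C), this follows from the definition. In (D)–(F), negating $y$ is an automorphism and $ay=\beta y$. So it suffices to check that $a$ is a primitive Jordan axis of $C+Fx$.

In (D) and (E), consider $\langle c_1,c_2,x\rangle$, respectively the direct summand $\langle c,n,x\rangle$. There $z=a(e-x)-2\alpha e$ acts as $-2r_1r_2$. When $r_1r_2(r_1-r_2)\neq0$, the basis $a,e-x,z$ has the multiplication table of the Jordan type algebra $3\mathrm C(\alpha)$ or $\mathrm J(-2r_1r_2)$. The characteristic polynomial and fusion law extend to all $\alpha\ne0,1$ by Zariski density. When $n$ is omitted, $\langle c,x\rangle\cong F^2$.

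In (F), the $0$-eigenspace is $\langle e-x,1-f\rangle$ and the $\alpha$-eigenspace is $C_{2\alpha}(f)$. The fusion law follows from that of $f$.

## 3. Basic identities and quoted results

Put $\rho=\tau_b\tau_a$, $a_{2i}=\rho^ia$ and $a_{2i+1}=\rho^ib$. The involution of $a_i$ is $\tau_i=\rho^i\tau_0$, and $\tau_ia_j=a_{2i-j}$.

Let $V^+$ be the fixed subalgebra of $\tau_0$; in it, $a$ is a Jordan axis. Let $I$ be the subalgebra of *invariant* elements, those fixed by $\tau_0$ and $\tau_1$. Put $\Theta=\rho+\rho^{-1}$ and $\partial=\frac12(1-\tau_1)$.

Let $\beta_i$ be $\beta$ for even $i$ and $\beta'$ for odd $i$. The element $s_{i,j}=a_ia_j-\beta_ja_i-\beta_ia_j$ is fixed by $\tau_i$ and $\tau_j$. The elements $s=s_{0,1}$, $u=s_{0,2}$ and $u'=s_{-1,1}$ are invariant. Set
$$p=\tfrac{a_1+a_{-1}}2,\quad q=\tfrac{a_2+a_{-2}}2,\quad r=\tfrac{a_3+a_{-3}}2,\quad e=\tfrac{a_0+a_2}2,\quad v=\pi p,$$
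$$x=\tfrac{a_0-a_2}2,\quad x_2=\tfrac{a_{-1}-a_3}2,\quad y=\tfrac{a_1-a_{-1}}2,\quad y_2=\tfrac{a_2-a_{-2}}2.$$
Priming exchanges $a_i$ with $a_{1-i}$. We use the scalars
$$\delta=\alpha-\beta,\quad\varepsilon=\alpha-2\beta,\quad\eta=\alpha-4\beta,\quad\kappa=\tfrac12\beta\delta\neq0,\quad \ell=\Lambda(q),\quad m=\beta'-\Lambda(p),$$
$$\gamma=(\alpha-1)m-\beta\beta',\qquad K=\delta\delta'+\gamma'+\alpha m,\qquad\omega=2(\delta'+\gamma'/\beta).$$

From the definitions, $\pi s=\delta v$, $\pi u=\delta\pi q$, $p^2=\frac12u'+(\frac12+\beta')p$, and
$$\alpha v=s+\beta p+ma,\qquad\alpha\pi q=u+\beta q+(\beta-\ell)a,\tag3$$
$$as=\delta s+\gamma a+2\kappa p,\qquad ps=\delta's+\gamma'p+\kappa'(a+q).\tag4$$
By (1), $\pi(p^2)=2pv-2v^2=2\pi(pv)$. Substituting (3) into these two expressions gives
$$\tfrac{\alpha^2}2\pi(p^2)=\varepsilon\,ps+2\kappa p^2+\varepsilon m\,ap-2m\,as-m^2a-s^2,$$
$$\tfrac\varepsilon2\pi(p^2)=\kappa'\pi q+Kv.\tag5$$
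Eliminating $\pi(p^2)$ yields, for some scalar $R$,
$$\varepsilon(s^2-\kappa u'-\kappa'u)=Pq+Qp+Ra+Ss-2\delta\kappa'u,\tag6$$
where
$$P=\kappa'\delta\eta,\qquad Q=\kappa\big(\varepsilon(\omega+1+2\beta')-4K\big),\qquad S=\varepsilon^2\delta'-\alpha(\varepsilon m+K).$$
Applying $\partial$ to (6) and (4) gives
$$P\Theta x+Qx_2+2Rx=0,\tag7$$
$$sx=\gamma x+\kappa x_2,\qquad sx_2=\gamma'x_2+\kappa'(\Theta+2)x.\tag8$$

If $Q=0$, then
$$\varepsilon\pi u'=4\kappa'\pi q+\varepsilon\omega v,\qquad\text{and}\qquad 8m=1+2\beta'-4\delta'\ \text{ if }\eta=0.\tag9$$
Suppose $Q=Q'=0$. Equate $\varepsilon'$ times the right side of (6) with $\varepsilon$ times its primed form. Take $\tau_0$-even parts and apply $\pi$. With $Z=\alpha\alpha'-2\alpha\beta'-2\alpha'\beta$, this gives
$$\beta\varepsilon\eta'\,\pi r+2\beta'Z\,\pi q\in Fv.\tag{10}$$

These identities hold for any two primitive axes. From now on assume (N), so that $x,y\ne0$, and assume that **the types differ**.

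**Lemma 4.** *If $Q=Q'=0$ and $v,v'\neq0$, then $\eta$ and $\eta'$ are not both zero.*

*Proof.* Otherwise $R=R'=0$ by (7), and $8m=1-10\beta'$ by (9). Hence
$$\gamma'=\tfrac12\beta'+\tfrac54\beta-6\beta\beta'-\tfrac18,\qquad S/\varepsilon=15\beta\beta'-4\beta-\beta'+\tfrac14.$$
Comparing (6) with its primed form gives $\kappa u'-\kappa'u=(\beta-\beta')s$. Apply $\pi$ to get $\kappa\omega=(\beta-\beta')\delta$, that is, $(1-2\beta)(12\beta'-1)=0$. Together with its primed form, this forces $\beta=\beta'$, so the types agree. ∎

### The symmetric classification

The subalgebra $V_e$ generated by $a_0,a_2$ is symmetric, with flip $\tau_1$. Let $W_e=F[\rho^{\pm1}]x$ be the span of the differences of its axes. Let $f_e(X)$ be the minimal polynomial of $\rho$ on $W_e$, taken as $0$ if $\dim W_e=\infty$. Define $V_o,W_o,f_o$ similarly from the odd axes.

Call $V_e$ *small* if $\Theta x\in Fx$, that is, if $f_e$ is $X\pm1$ or $X^2-2\nu X+1$. Otherwise call it *large*. Write $\Phi_n$ for the $n$th cyclotomic polynomial.

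We quote the following consequences of [Y, FM, FMM, MM]. They can be read from the list of symmetric algebras, with its lemmas and tables, in [FMMT, Chapter 2].

**(S1)** A small $V_e$ is of Jordan type or a quotient of $3\mathrm A$ or $\mathrm{IY}_3$, and is spanned by $a_{-2},a_0,a_2,u$. If $f_e=\Phi_3$, then either $\pi q=0$, or $\alpha\ne\frac12$ and $\ell=\frac{3\alpha^2+3\alpha\beta-\alpha-2\beta}{4(2\alpha-1)}$.

**(S2)** Let $f_e=X^2-2\nu X+1$ with $\nu\ne1$. If $\nu\neq-\frac12$, then $\beta=\frac12$. If $\beta=\frac12$, then:

- $\pi q=0$ or $\ell=\frac{1+\nu}2+\frac{\alpha(1-\nu)}4$;
- $V_e=(V_e\cap I)\oplus W_e$, with $(V_e\cap I)W_e\subseteq W_e$ and $W_e^2\subseteq I$;
- $W_e$ generates $V_e$ provided $\alpha\ne2$.

**(S3)** If $X-1$ divides $f_e$, then $\beta=\frac12$.

**(S4)** A large $V_e$ is a quotient of one of the following.

- $4\mathrm A,4\mathrm B,4\mathrm J$ or $4\mathrm Y$ ("type 4"), with $f_e=(X+1)(X^2+1)$. Only $4\mathrm A$ and $4\mathrm B$ allow $\beta=\frac12$. In these two, $(a_0-a_4)^2-(a_2-a_6)^2$ is a nonzero multiple of $a_0-a_2+a_4-a_6$.
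- $5\mathrm A$, with $f_e=\Phi_5$ and $\beta=\frac{5\alpha-1}8\ne\frac12$.
- $6\mathrm A$ or $6\mathrm J$, with $\deg f_e=5$.
- $6\mathrm Y$, of type $(\frac12,2)$, with $f_e=(X+1)\Phi_3$ and $4y_2^2=2a_6-a_2-a_{-2}$.
- $\mathrm{IY}_5$, with $f_e$ a power of $X-1$.
- The Highwater algebra $\mathcal H$, of type $(2,\frac12)$. Here all $s_{i,j}$ with $i,j$ even are invariant, so $W_e^2\subseteq I$.

For $6\mathrm Y$ and $\mathcal H$ there is a *weight homomorphism* $V_e\to F$ sending each axis $a_{2i}$ to $1$. It necessarily equals $\Lambda$.

Since $x_2=-(1+\rho)y$, equation (8) shows that
$$f_o\mid(X+1)f_e,\qquad f_e\mid(X+1)f_o.\tag{11}$$
It also shows that $V_e$ is small if $x_2\in Fx$.

If $\rho^na=a$ with $n>0$, then $\rho^{2n}=\tau_{2n}\tau_0=1$, so $\rho$ is semisimple. In particular, by (11), if $f_e$ or $f_o$ equals $X+1$, then $\rho^2=1$.

## 4. Commuting involutions

Suppose $\rho^2=1$. Then $e,p\in I$ and
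$$a=e+x,\quad q=a_2=e-x,\quad ex=\tfrac12x,\quad px=\beta'x,\quad x^2=e-e^2,\quad xy=0.$$

Let $h\in I$ satisfy $hx=\phi(h)x$ for a scalar $\phi(h)$, and put $\mu(h)=\phi(h)-\Lambda(h)$. Thus $\mu(p)=m$, $\mu(e)=-\ell/2$, and
$$\alpha\pi h=(eh-\Lambda(h)e)+\mu(h)x.$$
Split $a(ah)=\alpha ah+(1-\alpha)\Lambda(h)a$ into its $\tau_1$-odd and $\tau_1$-even parts:
$$(eh-\Lambda(h)e)x=(\alpha-\tfrac12)\mu(h)x,\qquad e(eh)-\alpha eh\in\langle e,e^2\rangle.\tag{12}$$
The odd part of the second identity in (1) now shows that $h^2x\in Fx$, and that
$$\mu(h^2)=2\mu(h)\left(\phi(h)+\tfrac{1-2\alpha}\alpha\mu(h)\right).\tag{13}$$
These computations use only $x\ne0$, so the next lemma does not require (N).

**Lemma 5.** *If two primitive axes satisfy $\tau_ab=b$, $\tau_ba\ne a$ and $\ell\ne0$, then $0\neq\pi q\in Fv$. Moreover, $\alpha=\frac12$ if and only if $\beta'=\frac12$.*

*Proof.* Here $p=b=p^2$, so (5) gives $\pi q\in Fv$. Since $\ell\ne0$, the vector $\pi q$ is not invariant. Hence $m\neq0$. Now (13) gives $\alpha(1-2\beta')=2(1-2\alpha)m$. ∎

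**Proposition 6.** *If $\rho^2=1$, then $V$ lies in (D) or (F), or is a quotient of a member of (E).*

*Proof.* Let $C$ be the subalgebra generated by $e,p$. By the above and its primed form, $V=C\oplus Fx\oplus Fy$ has the shape described in Section 1. Put
$$C_*=\{h\in C:\pi h=0\},\qquad C_1=C\cap V_\alpha(a).$$
Then $\ker\mu=C_*\oplus C_1$, $C_*C_1\subseteq C_1$ and $C_1^2\subseteq C_*$. Both $a$ and $q$ act on $C_1$ as $\alpha$. The subalgebra $C_*$ acts by the scalars $\Lambda(h)$ on the subalgebra $B$ generated by $a,q$.

**Step 1: the algebra $\langle e,e^2\rangle$.** If $\pi q=0$, then $aq=0$ and $e^2=e/2$. Otherwise, by Lemma 3, $z=2e^2-(1+2\alpha)e$ lies in $C_*$ and acts on $B$ as $\zeta=(1-\alpha)\ell-\alpha$. The roots $r_1,r_2$ of $2X^2-(1+2\alpha)X-\zeta$ are
$$\tfrac\alpha2,\ \tfrac{1+\alpha}2\quad(\alpha\ne\tfrac12),\qquad\tfrac{1\pm\sqrt\ell}2\quad(\alpha=\tfrac12).$$
The algebra $\langle e,e^2\rangle$ is associative and is killed by $(L_e-r_1)(L_e-r_2)$. A double root equals $\frac12=\alpha\neq\beta$. The primed form of this observation gives:

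$(*)$ No nonzero $h\in\langle p,p^2\rangle$ satisfies both $h^2=0$ and $ph=\beta'h$.

**Step 2: $\pi q\neq0$ implies $\ell\ne0$.** Otherwise $\alpha=\frac12$, the element $d=aq=\frac12\pi q$ has square zero, and $B$ has identity $1_B=2e-2d=4x^2$.

By (12), $xv=2mx^2$, so $qv=\frac12v-m1_B$. Also $qp=ap-\beta'(a-q)$. Comparing eigenspace components in these two equations gives
$$pd=\beta'd-\tfrac m21_B,\qquad n:=p-1_Bp\in C\cap V_0(a).$$
In particular $nB=0$. By the primed form of (12),
$$h:=p(pd)-\alpha'pd+\tfrac m2p=-\delta'\,pd+\tfrac m2n\in\langle p,p^2\rangle.$$
If $m=0$, this contradicts $(*)$. If $m\ne0$, then $1_Bh$ and $1_Bh^2$ are independent, so $p\in\langle h,h^2\rangle$. Then $v\in Fd\subseteq C$, which forces $m=0$.

**Step 3: the structure when $\pi q\ne0$.** Since $\ell\ne0$, we have $C=C^0\oplus C_1$, where $C^0=Fe\oplus C_*$ is a subalgebra. There are homomorphisms $\chi_i:C^0\to F$ extending $\Lambda|_{C_*}$, with $\chi_i(e)=r_i$.

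For $\{i,j\}=\{1,2\}$ put $e_i=(e^2-r_je)/(r_i-r_j)$. On $C^0$ we have
$$e=e_1+e_2,\quad he_i=\chi_i(h)e_i,\quad\chi_i(e_i)=r_i,\quad\chi_j(e_i)=0,\quad\phi=\theta\chi_1+(1-\theta)\chi_2,\tag{14}$$
where $(r_1,r_2,\theta)$ is admissible.

Label the roots so that $r_1=\frac\alpha2$ if $\alpha\ne\frac12$, and $r_1\neq0$ in any case. On $C_1$, the element $e$ acts as $\alpha$. The element $\pi q$ acts there as $0$, so $e^2=\frac12(e+aq)$ acts as $\frac12\alpha(1+\ell)$. Hence the idempotent $c=e_1/r_1$ acts on $C_1$ as $\alpha$, and $e_2$ acts as $\alpha(1-r_1)$. So $c$ is a primitive Jordan axis of type $\alpha$ in $C$, with eigenspaces $Fc$, $\ker\chi_1$ and $C_1$.

**Step 4: if $\pi q\neq0$, then $C_1=0$.** Suppose not. Then $p\notin C^0$, so $v$ and $\pi q$ are independent. By (5), $\pi$ maps $\langle p,p^2\rangle$ isomorphically onto $\langle v,\pi q\rangle$. In particular $p^2\ne p/2$, so Step 3 also applies to $b$. It gives $p=p_1+p_2$ and $c'=p_1/r_1'$.

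If $c=c'$ or $cc'=0$, then $cp_2=\chi_2'(c)p_2$, with eigenvalue $0$ or $1$. This would put $p$ in $C^0$. So Lemma 3 applies to $c,c'$. Write
$$c'=h+w,\qquad h\in C^0,\quad0\ne w\in C_1.$$
Also $C_1'\ne0$, so our hypotheses are now symmetric.

*Suppose $\alpha\neq\frac12$.* Then $\alpha'\ne\frac12$ by Lemma 3. Put $l=\chi_1(h)$ and $j=\chi_2(h)$. Since $h-h^2=w^2\in C_*$, we have $j\in\{l,1-l\}$. Moreover,
$$c'e_2=je_2+\alpha(1-r_1)w.$$

Let $J$ be the subalgebra generated by $c,c'$, with $z_J,\zeta_J$ as in Lemma 3. If $e_2\in J$, then $e_2$ is a nonzero multiple of $z_J-\zeta_Jc$. Since $e_2^2=r_2e_2$, it then acts on $w$ as $(1-\alpha)r_2$. But $(1-\alpha)r_2=\alpha(1-r_1)$ forces $\alpha=\frac12$. So $e_2\notin J$.

Modulo $J$, the vector $e_2$ has eigenvalue $0$ for $c$ and $j$ for $c'$. By (2), either $j=0$, or $j=\alpha'$ and $l'=0$. The latter gives $\alpha'=2$ and $l=\frac32$, contrary to $j\in\{l,1-l\}$.

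Hence $j=0$ and $l\in\{0,1\}$. Likewise $l'\in\{0,1\}$, so Lemma 3 forces $\alpha=\alpha'=2$ and $l=1$. Then $c'e_2=0$, and symmetrically $cp_2=0$. As $p_2\notin C_*$ and $p_2^2=\frac32p_2$, we get $\chi_1(p_2)=0$ and $\chi_2(p_2)=\frac32$. Thus $\beta'=\phi(c'+p_2)=2-\frac32=\frac12$. By symmetry the types agree, a contradiction.

*Suppose $\alpha=\alpha'=\frac12$.* By (13), $\ker\mu\cap\langle p,p^2\rangle$ is a one-dimensional subalgebra spanned by
$$p^2-2\beta'p=(r_1'-2\beta')p_1+(r_2'-2\beta')p_2.$$
Hence $2\beta'\in\{r_1',r_2',1\}$. As $\beta'\ne\frac12$, we may label the roots so that $r_1'=2\beta'$. Then $r_2'\ne0$ and $\mu(p_2)=0$. Polarising (13) and using $c'p_2=0$ gives $\phi(p_2)=0$.

Symmetrically, we may take $r_2\ne0$ and $\mu'(e_2)=\phi'(e_2)=0$. So the $C_*'$-component of $e_2$ kills $p_2$ and $c'$. Also $p_2-r_2'c'$ kills $C_1'$. Therefore
$$e_2(p_2-r_2'c')=0.$$
Taking $C_1$-components gives $p_2=h_2+r_2'w$ with $h_2\in C^0$. The equations $c'^2=c'$ and $p_2^2=r_2'p_2$ give $hw=\frac12w$ and $h_2w=\frac12r_2'w$. So $c'p_2=0$ has $C_1$-component $r_2'w\neq0$, a contradiction.

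Call $a$ *split* if (14) holds on all of $C$, for distinct, possibly zero, homomorphisms $\chi_1,\chi_2$ and an admissible triple. We have shown that $a$ is split when $\pi q\ne0$.

**Step 5: the case $\pi q=0$.** Now $f=2e$ is idempotent, $\phi=\Lambda$ and $C=C_*\oplus C_1$. We have $fh=\Lambda(h)f$ on $C_*$, and $f$ acts as $2\alpha$ on $C_1$. If $v=0$, then $C=C_*$. In that case $a$ is split, with triple $(\frac12,0,1)$, $e_2=0$ and $\chi_2=0$. If $v\neq0$, call $a$ *exceptional*.

Suppose both axes are exceptional, and put $f'=2p$. Then $\Lambda(f')=2\beta'$ and $\Lambda'(f)=2\beta$. If $\alpha,\alpha'\ne\frac12$, Lemma 3 for $f,f'$ gives equal types or family (F).

If instead, say, $\alpha=\frac12$, apply $\Lambda$ to
$$f'(f'f)=2\alpha'f'f+2\beta(1-2\alpha')f'.$$
Since $f'-f'f\in V_0(a)$, the left side gives $2\beta'$. So $(1-2\alpha')(1-2\beta)=0$, and $\alpha'=\frac12$. Since $m=m'=0$, equation (5) gives $\varepsilon=4(\delta\delta'-\beta\beta')=\varepsilon'$. The types then agree, a contradiction.

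Suppose only $a$ is exceptional. Then $C=\langle f,p_1,p_2\rangle$ is associative, because each $Fp_i$ is an ideal on which $C$ acts by a homomorphism. Hence $2\alpha=1$, and $fC=\langle f,v\rangle$ with $v^2\in Ff$.

If $v^2=0$, then $pv=\beta'v$, contradicting $(*)$. So $fC\cong F^2$. Its two idempotents show that $a$ is split, with triple $(\frac12,\frac12,\frac12)$.

**Step 6: both axes are split.** Now $C=\langle e_1,e_2,p_1,p_2\rangle$. Any homomorphism $C\to F$ not vanishing on $p$ equals $\chi_1'$ or $\chi_2'$. Since $\phi(p)=\beta'\ne0$, we may relabel so that $\chi_1=\chi_1'\neq0$.

If also $\chi_2=\chi_2'\ne0$, then $r_ip_i=e_ip_i=r_i'e_i$ with $(r_i,r_i')\neq(0,0)$. So $C\cong F^2$, and we have (D).

Otherwise $\chi_2(p)=\chi_2'(e)=0$. Then $\beta=\theta'r_1$ and $\beta'=\theta r_1'$, so $r_1r_1'\ne0$. The elements $c=e_1/r_1=p_1/r_1'$, $n=e_2$ and $n'=p_2$ satisfy the relations of (E). ∎

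## 5. Proportional axes

In this section $b$ denotes a conjugate of $a_1$, and primes refer to $b$.

**Proposition 7.** *Let $G$ be an abelian group of automorphisms containing $\rho$ and inverted by $\tau_0$. Suppose $a_1=gb$ with $g\in G$ and $\tau_b=\tau_0$. Suppose also that $c=b-ka$ is fixed by $G$ for some $k\in F$.*

(a) *If $\alpha\neq\alpha'$, then $\dim V\le4$.*

(b) *If $\rho^3=1$ or $\beta=\beta'=\frac12$, then $(V,a_0,a_1)$ lies in (C).*

*Proof.* By (N), $k\neq0$ and $a\ne b$. Let $\equiv$ denote congruence modulo the fixed subalgebra of $G$ and $\tau_0$. From $c^2\equiv0$ we get
$$ab\equiv\tfrac{1+k}2a,\qquad ca\equiv\tfrac{1-k}2a.$$
So $c$ acts as $\frac{1-k}2$ on differences of $G$-conjugates of $a$. It acts on $ga-g^{-1}a\neq0$ as $\beta'-k\beta$. Hence
$$1-2\beta'=k(1-2\beta).\tag{15}$$
Put $q_g=\frac12(ga+g^{-1}a)$. If $\rho^3=1$, then $w=a-q$ satisfies
$$w^2\equiv\tfrac34(1-2\beta)a.\tag{16}$$

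*Case $ab=0$.* Then $k=-1$, and $c=a+b$ acts as $1$ on all $G$-conjugates of $a$. Since $L_c$ commutes with $L_a$ on $V^+$, the $0$-component of $q_g$ is fixed by $L_b$. It therefore lies in $Fb$.

So $u_g=aq_g-\beta a-\beta q_g$ lies in $\delta q_g+\langle a,c\rangle$. It is fixed by $\tau_0$ and by $g\tau_0$, which exchanges $a$ and $ga$. Hence
$$\langle c,a,ga,g^{-1}a\rangle=\langle c,u_g,a,ga\rangle=\langle c,u_g,a,g^{-1}a\rangle$$
is stable under $g$, $L_a$ and $L_c$. It is a subalgebra containing $a$ and $a_1=c-ga$, so it equals $V$. Thus $c=1$ and $V_0(a)=Fb$. The subalgebra generated by $a$ and $1-a_1=ga$ is symmetric and small. By (S1), we have (C).

Now let $ab\ne0$, and use the notation of Lemma 3. We have
$$2kz=(1-2k\alpha)c-c^2+kja,\qquad j=1+k-2k\alpha-2\alpha'.$$
Multiplying by $c$ gives $j(1-k)=0$.

*Case (ii) of Lemma 3.* Here $j=(1-2\alpha)(k-1)$. So $k=1$, $\beta=\beta'$, and $z$ is $G$-fixed. Then $zq_g=\zeta q_g$, so $q_g\in B$ by Lemma 3. Likewise $q\in B$. As in the first case, $V=\langle z,c,a,ga\rangle$. It has identity $z/\zeta$, and $V^+=B$. This completes (a).

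We have $c^2=(1-2\alpha)c+\alpha\alpha'1$. The kernel of $L_c$ on $B$ is spanned by $w_0=a+b-1$, and $w_0^2=1-c^2$. If $\rho^3=1$, then $w\in Fw_0$, and (16) gives $\beta=\frac12$.

So under (b), $1-a_1$ is a primitive axis of type $(\alpha,\frac12)$. Also $gw_0\in Fw_0+V_\beta(a)$, and $w_0$ kills $V_\beta(a)$. Thus $w_0\cdot gw_0\in\langle1,c\rangle$. The linear map fixing $1,c$ and exchanging $w_0$ with $-gw_0$ is therefore an automorphism. It is a reflection exchanging $a$ and $1-a_1$, so (S1) again gives (C).

*Case (i) of Lemma 3.* Under (b) we must have $\rho^3=1$ and $\beta\ne\beta'$. So $k\neq1$ by (15), and $(1+k)(1-2\alpha)=0$.

If $\alpha\ne\frac12$, then $k=-1$. The Jordan axis $c_3=\sigma_ab=c-\frac2\alpha ab$ is $G$-fixed, and $c_3a\equiv\alpha a$. So $c_3w=\alpha w$, and the fusion law gives $c_3(c_3w^2)=c_3w^2$. By (16) and (15), $\beta=\beta'=\frac12$, a contradiction.

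If $\alpha=\frac12$, then $\pi q=0$ by (S1), and $\ell=\beta/2$ by (3). So $aw=(1-\frac\beta2)a$, and similarly $k\,bw=(1-\frac{\beta'}2)b$. Hence
$$\tfrac{1-k}2w=cw=k^{-1}(1-\tfrac{\beta'}2)b-k(1-\tfrac\beta2)a.$$
Applying $\pi$ and $\pi'$ gives $\beta=\beta'=2$, a contradiction. ∎

## 6. Independent axes

In this section assume that $\Theta x=2\nu x$ with $\nu\ne1$, and that $x_2\notin Fx$. Then $Q=0$ by (7). The element $A=q-\nu a$ is invariant, and
$$\alpha\pi q=u+\beta A+na,\qquad n=\beta(1+\nu)-\ell.$$
Since $\partial\pi q\in Fx$ and $\partial v\notin Fx$, we have $v\neq0$ and
$$\pi q\in Fv\ \Longrightarrow\ \pi q=0,\quad n=0,\quad u=-\beta A.\tag{17}$$

**Lemma 8.**

(a) *If $\nu\ne-\frac12$, then $\pi q\neq0$ and $\alpha\in\{2,\frac23\}$.*

(b) *If $\rho^3=1$ and $aa_3-\xi a_3-\xi'a\in I$, then $-2\alpha n=(\delta-\xi)(3\alpha-2\beta-4\xi)$.*

(c) *If $\rho^3=1$ and $\pi q=0$, then such $\xi,\xi'$ exist, with $\xi=\delta$ and $\beta(\xi'+\beta')=-2\gamma$.*

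*Proof.* Put $t=s_{0,3}$ and $A'=\frac12(r+p)-\nu p$. Direct expansion gives
$$\begin{aligned}
As&=\delta(1-\nu)s+\gamma A+2\kappa A',\\
Ap&=(\tfrac12-\nu)s+\tfrac14\Theta t+\beta'A+\beta(1-\nu)p,\\
aA'&=(\tfrac12-\nu)s+\tfrac12t+\beta A'+\beta'(1-\nu)a.
\end{aligned}$$
The first line shows that $A'\in I$.

In (c), $A(as)=a(As)$ and $\Theta t+t\in I$. Substituting gives $t\equiv\varepsilon a_3-2(\beta'+\gamma/\beta)a\pmod I$, which proves (c).

In (a), the third line shows that $\Theta\partial t=2\nu\,\partial t$. Also $\rho^3$ fixes $\partial t$. Hence $\partial t=0$ and $t\in I$. In this case put $\xi=\beta$.

Now treat (a) and (b) together. Put $d=\frac12(r-p)$. Modulo $V_e$, the formulas become
$$As\equiv\delta\big((1-\nu)ap+\beta d\big),\qquad Ap\equiv(1-\nu)ap+ad-\xi d.$$
The third identity of (1), with $\pi s=\delta v$ and (3), then gives
$$\alpha(\pi A)s\equiv\beta\delta(\delta-\xi)(d-2\pi d)\pmod{V_e}.$$

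Modulo $V_e+I$, the left side is $\beta\delta np$, while $d\equiv-(1-\nu)p$ and $\alpha\pi d\equiv(\nu\beta-\xi)p$. By (S1), $p\notin V_e+I$. Therefore
$$-\alpha n=(\delta-\xi)\big(\alpha(1-\nu)+2\nu\beta-2\xi\big).$$
This proves (b). In (a), $\beta=\frac12$, so $-\alpha n=(1-\nu)(\alpha-1)^2\neq0$. Thus $\pi q\ne0$, and (S2) gives $n=-\alpha(1-\nu)/4$. Hence $\alpha^2=4(\alpha-1)^2$. ∎

**Proposition 9.** *It is impossible that $\rho^3=1$ and $x_2\notin Fx$.*

*Proof.* Put $b=a_3$, and let primes refer to $b$. Then $\tau_b=\tau_0$, priming exchanges $p$ and $q$, and $a,b$ are independent modulo $I$. So $Q=Q'=0$.

We claim that $c=ab-\xi b-\xi'a\in I$ for some $\xi,\xi'$. If $\pi q=0$ or $\pi'p=0$, this is Lemma 8(c). Otherwise $\varepsilon\varepsilon'\ne0$ by (9), and we may assume $\eta'\ne0$ by Lemma 4. The claim then follows from (10) and (3).

If $\pi q=0$ and $\varepsilon'\ne0$, substitute $u=-\beta(q+\frac12a)$ into the primed form of (9). Comparing coefficients of $a$ modulo $I$ gives $\beta(\xi'-\beta')=\beta'\omega'$. Together with Lemma 8(c), this shows:
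$$\text{if }\pi q=0\text{ and }\varepsilon'\neq0,\text{ then}\quad\beta\xi'=\beta'\xi,\quad\omega'+\beta=\delta.\tag{18}$$

**Step 1: $ab\neq0$.** Otherwise $\xi=0$, so $\pi q\ne0$, and $L_b$ commutes with $\pi$. Modulo $Fv$,
$$\delta\pi u'\equiv\delta\,bv=\pi(bs)\equiv2\kappa'\pi q.$$
By (9) and (17), $\varepsilon=2\delta$. This says $\alpha=0$, a contradiction.

We may now use Lemma 3 and its notation. Write $c=z+jb+j'a$, where $j=\alpha-\xi$. Since $c^2\in I$,
$$j(\zeta+j+2\alpha j'-2jj')=0=j'(\zeta+j'+2\alpha'j-2jj').\tag{19}$$

**Step 2: $\pi q$ and $\pi'p$ are not both zero.** Otherwise $j=\beta$ and $j'=\beta'$, and (19) gives $\beta(1-2\alpha')=\beta'(1-2\alpha)$. Also $\alpha'\beta=\alpha\beta'$. This follows from (18) or its primed form, and is trivial if $\varepsilon=\varepsilon'=0$. So the types agree, a contradiction.

**Step 3: $\alpha=\alpha'$.** In case (ii) of Lemma 3 we may assume $l\ne0$. Then $V_\alpha(a)\subseteq B$ is one-dimensional, so $\pi q=0$. Hence $\pi'p\ne0$ and $\varepsilon'\ne0$.

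Modulo $B$, (9) and (18) give $2\beta\pi'p\equiv-\varepsilon'v'$. Since $v\in B$, (3) gives $\delta'v'+\beta\pi'p\equiv0$. So $v'$ and $\pi'p$ lie in $B$ and are proportional. This contradicts the primed form of (17).

**Step 4: the remaining possibilities.** Now $\alpha=\alpha'$ and $\beta\ne\beta'$. By Step 2 and (S1), $\alpha\ne\frac12$, so $\zeta=-\frac12\alpha(1+\alpha)$. Up to exchanging $a$ and $b$, the solutions of (19) are
$$j=-\zeta\ne0,\ j'=0;\qquad\text{or}\qquad j=j'\in\{\tfrac\alpha2,\tfrac{1+\alpha}2,0\}.$$
In every case $\xi\xi'\ne0$. Consequently a nonzero $\pi q$ or $\pi'p$ lies outside $B$. In the first case $\pi'p\ne0$, by Lemma 8(c). If $j=j'$, both are nonzero, by Step 2 and (18).

Put $w=a-q$ and $w'=b-p$. The two expressions for $s$ give
$$(L_a-\beta)w'=(L_b-\beta')w.\tag{20}$$
Applying $1-\frac12\Theta$ to $ca$ gives
$$cw=(\zeta+j'+j\xi')w+j\xi w',\tag{21}$$
and there is a primed form of this.

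Let $c_3=\sigma_ab=\sigma_ba=a+b-\frac2\alpha ab$. The group $\langle\sigma_a,\sigma_b\rangle\cong S_3$ acts on $V^+/B$. There $L_a=\frac\alpha2(1-\sigma_a)$ and $L_z=-\frac\alpha2(L_a+L_b+L_{c_3})$. So $z$ acts as
$$0,\qquad-\tfrac34\alpha^2,\qquad-\tfrac32\alpha^2$$
on the trivial, standard and sign components respectively. On the standard component, $a+b$ has eigenvalues $\frac\alpha2,\frac{3\alpha}2$, and $\pi\pi'\pi=\frac14\pi$. On the sign component, (20) reads $\delta w'=\delta'w$. Thus if the sign components of $w,w'$ are equal, they vanish.

*Case $j=-\zeta\neq0$, $j'=0$.* Here $cw'=0$ and $cw=\zeta(1-\alpha)(w-\frac\alpha2w')$. The element $c=z-\zeta b$ acts invertibly on the standard component, and as $\frac12\alpha^2(\alpha-2)$ on the sign component. Since $\pi'w'\notin B$, the vector $w'$ has nonzero sign component. So $\alpha=2$. Then the sign components of $w,w'$ are equal, a contradiction.

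When $j=j'\neq0$, equation (21) gives $c(w+w')=0$ and $c(w-w')=-2j\xi(w-w')$.

*Case $j=j'=\frac\alpha2$.* Here $c=-\frac\alpha2c_3$. So $\sigma_{c_3}$ exchanges $w$ with $w'$, and $a$ with $b$. Adding (20) to its image gives $(\beta-\beta')(w+w')=0$. This contradicts the independence of $a,b$ modulo $I$.

*Case $j=j'=\frac{1+\alpha}2\neq0$.* On the sign component, $c$ acts as $\frac12\alpha(2-\alpha)\ne-2j\xi$. So the sign components of $w,w'$ vanish. On the standard component, $c$ acts invertibly, so there $w=-w'\neq0$. By (20), $\beta+\beta'\in\{\frac\alpha2,\frac{3\alpha}2\}$.

Comparing coefficients of $b$ modulo $I$ determines the multiple of $v$ in (10). In all cases this gives
$$\beta'Z\,\pi q\equiv-\xi\varepsilon\eta'v\pmod B.\tag{22}$$
Here $\pi q\equiv-v$, so $\beta'Z=\xi\varepsilon\eta'$. Subtracting the primed equation gives $Z=-2\alpha\xi$, that is, $\beta+\beta'=\frac\alpha2+\xi$. Hence $\xi\in\{0,\alpha\}$, a contradiction.

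*Case $j=j'=0$.* Here $z$ acts on $w,w'$ as $\zeta$. This forces $\alpha=2=\xi$, with $w,w'$ in the standard component. By Lemma 8(b) and (S1), $\beta$ and $\beta'$ are the two roots of $3X^2+4X-5$. So $Z=\frac{28}3$, and (3) and (22) give
$$2\pi v'\equiv\delta v+\beta'\pi q\equiv\tfrac{12-13\beta}7v\pmod B.$$
Since $\pi\pi'v\equiv\frac14v\not\equiv0$, we get $(12-13\beta)(12-13\beta')=49$. But this product equals $\frac{211}3$, a contradiction. ∎

## 7. Completing the classification

If $f_e$ or $f_o$ equals $X+1$, Proposition 6 applies. Assume otherwise.

**Step 1: $f_e$ is a power of $X-1$.** Then $\beta=\frac12$, and $f_o$ is $f_e$ or $(X+1)f_e$. The automorphism $\rho$ is locally finite. Write its Jordan decomposition as $\rho=\rho_s\exp N$, where $N$ is a locally nilpotent derivation. Put $b=\exp(-N/2)a_1$, so that $\tau_b=\rho_s\tau_0$.

If $f_o=(X+1)f_e$, then $V_o$ is a quotient of $\mathcal H$. Also $\tau_ba=a$ and $\tau_0b\ne b$. Apply Lemma 5 to $(b,a)$, using the weight homomorphism. It contradicts $\alpha'=2$, $\beta=\frac12$.

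So $\rho_s=1$, $\beta'=\frac12$ and $\alpha\neq\alpha'$. For $\lambda\ne0$, the element $(a-\exp(\lambda N)b)^2$ is fixed by the involutions of both axes. It is therefore fixed by $\exp(2\lambda N)$ and killed by $N$. Being polynomial in $\lambda$, it is also killed by $N$ when $\lambda=0$.

If $ab=0$, this says that $N$ kills $a+b$. Otherwise Lemma 3(ii) holds, and $c=b-a$ satisfies $(c-\alpha'1_B)(c+\alpha1_B)=0$. The numbers $\alpha^2,\alpha'^2$ are distinct and nonzero, so $c$ lies in the subalgebra generated by $c^2$. Thus $Nc=0$. In both cases, Proposition 7 with $G=\exp(FN)$ gives (C).

Assume from now on that neither $f_e$ nor $f_o$ is a power of $X-1$.

**Step 2: if $V_e$ is large of type 4, then $x_2\notin W_e$.** This adapts an argument of [FMMT, Chapter 4]. By (11), $\rho^4=1$. Put $d_0=a_0-a_4$ and $d_2=a_2-a_6$.

If $x_2\in W_e$, it is a nonzero multiple of $d_0-d_2$, since $\rho^2$ and $\tau_1$ both negate it. As $\tau_{-1}=\tau_3$ negates $a_2-a_4$, we have $x_2(a_2-a_4)=0$. Expanding,
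$$(\beta-\tfrac12)(d_0+d_2)+\tfrac12(d_0^2-d_2^2)=0.$$
The map $\rho^2$ negates the first term and fixes the second. So $\beta=\frac12$ and $d_0^2=d_2^2$, contrary to (S4).

**Step 3: if $V_e$ is large, then $Q=\eta=0$.** By (7) it suffices to exclude $Q\ne0$. In that case $P\ne0$ and $x_2\in W_e$. By (7) and (8), $\langle x,x_2\rangle$ is stable under $L_s$ and $\Theta$, so $\deg f_e\le4$. By (S4) and Steps 1–2, $V_e$ is a quotient of $5\mathrm A$ or $6\mathrm Y$.

Now $\rho$ is semisimple, so (11) gives $(1+\rho)W_o=(1+\rho)W_e$. This space contains $y_2$. In both algebras $y_2^2\notin I$. For $5\mathrm A$, this is because all $s_{i,j}$ for distinct even axes are invariant, so $4y_2^2\equiv(1-2\beta)(a_2+a_{-2})\pmod I$. Therefore $\beta'\ne\frac12$, by (S2) and (S4).

For $6\mathrm Y$, the algebra $V_o$ cannot also be of type $6\mathrm Y$, since the types differ. So $f_o=\Phi_3$. Lemma 5 for $(a_0,a_3)$ then gives $\beta'=\frac12$, a contradiction.

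For $5\mathrm A$, the algebra $V_o$ is also of type $5\mathrm A$, so $\alpha\ne\alpha'$. Put $y_4=\Theta y_2$; then $\Theta y_4=y_2-y_4$. Modulo $I$, we have $y_2y_4\equiv0$, while $y_2^2$ and $y_4^2$ are independent.

Write $\tilde y=\frac12(a_7-a_3)=ky_2+jy_4$. In $V_o$ we likewise have $\tilde y\cdot\Theta\tilde y\equiv0$. Hence $kj=j(k-j)=0$, so $j=0$. Then $a_5-ka_0\in I$. Proposition 7(a) gives $\dim V\le4$, a contradiction.

**Step 4: both subalgebras are small.** By Step 3 and Lemma 4, they are not both large. Suppose $V_e$ is small and $V_o$ is large. Then
$$f_e=X^2-2\nu X+1\quad(\nu\ne1),\qquad f_o=(X+1)f_e,\qquad Q'=\eta'=0.$$
So $V_o$ is of type 4 or a quotient of $\mathcal H$.

*Suppose $x_2\in Fx$.* Then $W_e\subseteq W_o$, so $V_o$ is a quotient of $\mathcal H$ by Step 2. Since $4x^2=2(1-2\beta)e-2u$ is invariant, $\beta=\frac12$. Hence $\alpha\ne2$.

By (S2), $a$ lies in the subalgebra generated by $W_o$, so it has weight $0$. Thus $m'=\frac12$. But (9) gives $8m'=4-4\alpha$, so $\alpha=0$, a contradiction.

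*Suppose $x_2\notin Fx$.* Then $Q=0$, and $Z=2\beta'\eta\ne0$ by Lemma 4. Equations (10) and (17) give $\pi q=0$. So $\nu=-\frac12$ by Lemma 8(a), and $V_o$ is a quotient of $\mathcal H$.

Let $\pi'$ belong to $a_3$. Since $u=-\beta(q+\frac12a)$, equation (9) and Lemma 5 for $(a_3,a_0)$ give
$$\pi'(a_1+a_5)\in\langle\pi'q,\pi'a\rangle=\langle\pi'q,\pi'a_{-3}\rangle.$$
Let a hat denote projection to $\ker\Phi_3(\rho)$ along the other eigenspaces of $\rho$. By (3), the vectors $\pi'(a_1+a_5)$, $2\pi'q$ and $\pi'a_{-3}$ project to
$$-\tfrac34\hat a_3,\qquad-\tfrac14\hat a_0+m'\hat a_3,\qquad0.$$
For the last of these, use $2\pi'a_{-3}=s_{3,-3}+\frac12(a_{-3}-a_3)$. Since $x_2\notin Fx$, the vectors $\hat a_0,\hat a_3$ are independent. This is a contradiction.

**Step 5: conclusion.** Now $f_e=f_o=X^2-2\nu X+1$ with $\nu\ne1$.

Suppose $x_2\notin Fx$ and $y_2\notin Fy$. Proposition 9 gives $\nu\ne-\frac12$, so $\beta=\beta'=\frac12$. By Lemma 8(a) we may take $\alpha=\frac23$ and $\alpha'=2$. Then $\eta'=0$ and $Z\neq0$, so (10) and (17) give $\pi q=0$. This contradicts Lemma 8(a).

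Hence $W_e=W_o=:W$, and $1+\rho$ is invertible on $W$. The subspace of $W$ fixed by $\tau_0$ is a line.

If $\nu=-\frac12$, then $a_3-ka_0\in I$ for some $k$. Proposition 7 with $G=\langle\rho\rangle$ gives (C).

Otherwise $\beta=\beta'=\frac12$, and we may assume $\alpha'\ne2$. By (S2), $V=V_e=I\oplus W$, with $IW\subseteq W$ and $W^2\subseteq I$. The two $\rho$-eigenlines of $W$ are $I$-stable and have square zero. Scaling them by $\lambda$ and $\lambda^{-1}$ therefore defines a group $G$ of automorphisms.

Choose $g\in G$ with $g^2=\rho$, and put $b=g^{-1}a_1$. Then $\tau_b=\tau_0$, and $b-ka\in I$ for some $k$. Proposition 7 gives (C).

This proves Theorem 1 over algebraically closed fields of characteristic 0.

## 8. Other fields, and the corollary

**Characteristic 0.** The hypotheses survive extension of scalars. An identity element over $\overline F$ is defined over $F$. The parameters of (D)–(F) are rational functions of the types. All the maps in question are determined by the generators. So the conclusion descends to $F$.

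**Large characteristic.** Suppose there were counterexamples $V_i$ in characteristics tending to infinity. Their ultraproduct has characteristic 0, and contains primitive axes $a,b$ of different types.

The subalgebra $U$ they generate is finite-dimensional. If (N) holds in $U$, this follows from the case just proved. Otherwise one generator has zero $\alpha$-eigenspace and the types can be made equal, so it follows from [FMMT].

Thus a fixed finite set of words in the generators spans almost every $V_i$, and $U$ is the whole ultraproduct. Condition (N) and the conclusion of Theorem 1 are first-order. By Łoś's theorem, almost every $V_i$ satisfies the conclusion, a contradiction. The existence proofs in Section 2 need only $\operatorname{char}F\neq2$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Part 1 follows from Theorem 1 and the list in [FMMT].

For part 2, if either involution fixes the other axis, the involutions commute. Otherwise (N) can be arranged without changing them. For equal types, there are at most six distinct $a_i$, by [FMMT, Corollary 2]. For unequal types, Theorem 1 gives $a_4=a_0$ or $a_6=a_0$. In either case $a_i=a_j$ for some $0<j-i\le6$. Then $\rho^{j-i}=\tau_j\tau_i=1$ on the whole algebra.

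For part 3, take (D) with the triples $(\frac\alpha2,\frac{1+\alpha}2,\alpha)$ and $(\frac{\alpha'}2,\frac{1+\alpha'}2,\alpha')$, where $\alpha\ne\alpha'$. The types are $(\alpha,\frac{1+\alpha-\alpha'}2)$ and $(\alpha',\frac{1+\alpha'-\alpha}2)$; for example, take $\alpha=4$ and $\alpha'=-2$.

This algebra is unital, so a Frobenius form has the shape $(h,k)\mapsto T(hk)$ for a linear form $T$. From $T(c_1(c_2x))=T((c_1c_2)x)=0$ we get $T(x)=0$, and likewise $T(y)=0$. From $T((c_1x)x)=T(c_1x^2)$ we get
$$(2-\alpha)T(c_1)=(1+\alpha)T(c_2).$$
The same equation holds with $\alpha'$ in place of $\alpha$. Hence $T=0$. ∎

## References

- **[FM]** C. Franchi, M. Mainardis, *Classifying 2-generated symmetric axial algebras of Monster type*, J. Algebra (2022).
- **[FMM]** C. Franchi, M. Mainardis, J. McInroy, *Quotients of the Highwater algebra and its cover*, J. Algebra (2024).
- **[FMMT]** C. Franchi, M. Mainardis, J. McInroy, M. Turner, *The classification of the 2-generated primitive axial algebras of Monster type*, arXiv preprint, May 2026.
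- **[FMS]** C. Franchi, M. Mainardis, S. Shpectorov, *2-generated axial algebras of Monster type*, arXiv:2101.10315.
- **[GS]** I. Gorshkov, S. Shpectorov, *Axial algebras: questions and conjectures*, arXiv:2606.30048.
- **[HRS]** J. I. Hall, F. Rehren, S. Shpectorov, *Primitive axial algebras of Jordan type*, arXiv:1403.1898.
- **[MM]** J. McInroy, A. W. Mir, *A guide to the 2-generated axial algebras of Monster type*, arXiv:2512.24987.
- **[MS]** J. McInroy, S. Shpectorov, *Split spin factor algebras*, J. Algebra (2022).
- **[R]** F. Rehren, *Generalised dihedral subalgebras from the Monster*, arXiv:1510.00640.
- **[RS]** L. Rowen, Y. Segev, *Axes in non-associative algebras*, arXiv:2109.00941; and *Primitive axial algebras are of Jordan type*, arXiv:2111.14164.
- **[Y]** T. Yabe, *On the classification of 2-generated axial algebras of Majorana type*, J. Algebra (2023).
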